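\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,microtype}
\usepackage{natbib}
\usepackage{tikz}
\usepackage{setspace}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}
\setcitestyle{round}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Short proofs of the axiomatizations of \\ a simple Condorcet voting method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\onehalfspacing

\maketitle

\begin{abstract}
The voting method Most Wins, Smallest Loss ranks candidates first by their number of head-to-head wins and then by how narrow their narrowest loss is. Holliday characterized it axiomatically for elections with up to four and up to five candidates, by working through the possible patterns of wins and losses. We prove both theorems without classifying tournaments. For four candidates, changing three margins shows that the elected candidate cannot have two losses, and the theorem follows at once. For five candidates, it is enough to repeat the same change. This proof does not use Immunity to Spoilers, so that axiom can be dropped, which answers a question of Holliday. A further argument shows that the remaining axioms characterize the method for any number of candidates.
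\end{abstract}

\section{Introduction}\label{Intro}

A candidate who beats every rival head-to-head is a \textit{Condorcet winner}, and a \textit{Condorcet method} elects such a candidate whenever there is one (\citealt{Condorcet1785}). Some elections have no Condorcet winner, so a Condorcet method needs a further rule. With three candidates, there are axiomatic arguments for electing the one who loses by the least (\citealt{HP2025}, \citealt{Brandt2024}). The following method extends that rule:
\begin{itemize}
\item Most Wins, Smallest Loss (MWSL): keep the candidates with the greatest number of head-to-head wins, and if more than one remains, elect the one whose narrowest loss is narrowest.
\end{itemize}
\citet{Holliday2025a} proposed this method for Final Four elections, in which four candidates reach the general election. \citet{Holliday2025b} then extended it in the form above to Final Five elections and proved two characterization theorems for elections in which all margins are distinct. The first says that five axioms determine MWSL for up to four candidates. The second does the same for up to five candidates, after one axiom is exchanged for another and Immunity to Spoilers (\citealt{HP2023}) is added.

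Holliday's proofs, the only ones we know of, go by cases. The first sorts the four-candidate elections into six types and uses three separate perturbation arguments to eliminate the wrong winners. The second relies on the first theorem and on a list of the five-candidate tournaments in which several candidates share the most wins.

In this paper, we replace both case analyses with one argument. If the elected candidate has too few wins, we change margins so that a rival comes to outperform that candidate in every match the candidate wins, while the axioms keep the outcome fixed. The device we use, enlarging two margins and then overwriting a third, is Holliday's: it eliminates one particular candidate in the ``four cycle'' in \citealt[\S~4, displays (1)--(3)]{Holliday2025b}. Our observation is that it eliminates \textit{any} candidate with two losses in a four-candidate election, whatever the rest of the election looks like, and that with more candidates it can be iterated. No other perturbation and no classification is then needed. We use no result of the earlier papers in our proofs.

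The shorter argument also proves more. \citet[\S~5]{Holliday2025b} asks whether Immunity to Spoilers is independent of the other axioms and how to characterize MWSL for six or more candidates. We show that the axiom is redundant and that the other five suffice for every number of candidates.

Sections~\ref{Prelim} and~\ref{Axioms} give the definitions and axioms. Section~\ref{Proof} proves the four-candidate theorem, and Section~\ref{Five} proves the five-candidate theorem. Section~\ref{Six} contains the extension to larger elections, on which those two proofs do not depend. Section~\ref{Conclusion} concludes.

\section{Preliminaries}\label{Prelim}

\subsection{Weighted tournament solutions}

A \textit{weighted tournament} $T=(\mathsf{C},m)$ consists of a nonempty finite set $\mathsf{C}$ of candidates and integer \textit{margins} $m(A,B)=-m(B,A)$. If $m(A,B)>0$, we say that $A$ \textit{beats} $B$ and write $A\to B$. This \textit{arrow} is a \textit{win} for $A$ and a \textit{loss} for $B$, and its \textit{size} is $m(A,B)$. We call $T$ \textit{uniquely weighted} if every two distinct candidates are joined by an arrow and no two arrows have the same size.

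A \textit{weighted tournament solution} $F$ assigns to each $T$ in its domain a nonempty set $F(T)$ of candidates of $T$. It is a solution \textit{for up to $k$ candidates} if its domain includes the uniquely-weighted tournaments with at most $k$ candidates. These are the only tournaments on which we evaluate $F$. We say that $B$ is \textit{elected} in $T$ if $F(T)=\{B\}$.

The \textit{Copeland winners} (\citealt{Copeland1951}) are the candidates with the most wins.\footnote{\label{Ties}Zero margins arise only in the hypothetical tournaments mentioned by the two proximity axioms below. There we count a tie as half a win, as in the footnotes on ties in \citealt{Holliday2025b}. Remark~\ref{NoHalf} shows that the theorems also hold if a tie counts for nothing.} If there is just one, MWSL elects that candidate. Otherwise each of them has a loss, and MWSL elects the one whose smallest loss is smallest. For up to four candidates, this is the ``proposed method'' of \citealt{Holliday2025b}.

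\subsection{Two operations on margins}

We modify uniquely-weighted tournaments in two ways:
\begin{itemize}
\item To \textit{boost} two arrows is to add to both of their sizes the same integer, chosen larger than every current margin.
\item To \textit{reset} $A\to B$ is to make $m(A,B)$ larger than every current margin. If $B$ beat $A$ before, this reverses the arrow.
\end{itemize}
After either operation, the tournament is still uniquely weighted.

\section{Axioms}\label{Axioms}

The axioms are those of \citealt{Holliday2025b}, where their motivation is discussed. The third adapts an axiom of \citet{Rubinstein1980}, and the fifth is based on the covering relation of \citet{Fishburn1977} and \citet{Miller1980}. Throughout, $A$ and $B$ are distinct candidates and $n$ is a non-negative integer. To raise a margin of $A$ by $n$ is to add $n$ to some $m(A,X)$ and subtract it from $m(X,A)$.
\begin{itemize}
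\item \textbf{Proximity to Condorcet}: $B$ is not elected if raising a single margin of $A$ by $n$ makes $A$ a Condorcet winner, but raising all margins of $B$ by $n$ does not make $B$ one.
\item \textbf{Proximity to Copeland}: $B$ is not elected if raising a single margin of $A$ by $n$ makes $A$ the unique Copeland winner, but raising all margins of $B$ by $n$ does not make $B$ the unique Copeland winner.
\item \textbf{Independence of Irrelevant Defeats}: if $B$ is elected, then $A$ is not elected after a change to one margin that involves neither $A$ nor $B$.
\item \textbf{Win Monotonicity}: if $B$ is elected, then $B$ is still elected after $n$ is added to the sizes of one win of $B$ and one arrow not involving $B$.
\item \textbf{Win Dominance}: $B$ is not elected if some $A$ \textit{dominates $B$ in wins}, meaning that $A\to B$ and $m(A,X)\geq m(B,X)$ whenever $B\to X$.
\item \textbf{Rare Ties}: in every uniquely-weighted tournament, $F(T)$ is a singleton.
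\end{itemize}

\begin{remark}
MWSL satisfies all six axioms on uniquely-weighted tournaments of any size. It ranks each candidate by that candidate's own margins and never ties, which gives Independence of Irrelevant Defeats and Rare Ties. The change in Win Monotonicity reverses no arrow, shrinks no loss, and leaves the winner's losses alone. A candidate dominated in wins has fewer wins than the dominating one. For the proximity axioms, let $B$ be the MWSL winner. If a single raise by $n$ makes $A$ a Condorcet winner, then $A$ has one loss, so $B$ has no loss or a single smaller one, and raising $B$'s margins by $n$ makes $B$ a Condorcet winner. If a single raise by $n$ makes $A$ the unique Copeland winner, then either $B$ already is the unique one, or $A$ is a Copeland winner with a loss of size at most $n$ and $B$ has a smaller loss. Either way, $B$ is the unique Copeland winner once its margins are raised by $n$.
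\end{remark}

\section{Proof of characterization}\label{Proof}

We begin with the main theorem, Theorem~4.1 of \citealt{Holliday2025b}.

\begin{theorem}\label{MainFour}
If a weighted tournament solution for up to four candidates satisfies Proximity to Condorcet, Independence of Irrelevant Defeats, Win Monotonicity, Win Dominance, and Rare Ties, then it agrees with MWSL on every uniquely-weighted tournament.
\end{theorem}

\begin{proof}
By \textbf{Rare Ties}, some candidate $B$ is elected. A Condorcet winner is elected by the case $n=0$ of \textbf{Proximity to Condorcet}, so assume there is none. The case $n=\ell+1$ of that axiom gives:
\begin{itemize}
\item[$(\ast)$] If some candidate's only loss has size $\ell$, then no candidate with a larger loss is elected.
\end{itemize}
It therefore suffices to show that $B$ has only one loss, for then $B$ is a Copeland winner and, by $(\ast)$, has the smallest loss of any Copeland winner.

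Suppose $B$ loses to two candidates $P$ and $Q$, named so that $Q\to P$. By \textbf{Win Dominance}, $B$ beats someone, so there is a fourth candidate $X$ with $B\to X$. Since $Q$ is not a Condorcet winner, its only loss is $X\to Q$. Boost $B\to X$ and $Q\to P$. By \textbf{Win Monotonicity}, $B$ is still elected. Now reset $P\to X$ (Figure~\ref{Move}). In the resulting tournament,
\begin{itemize}
\item $Q$ is not elected, by \textbf{Independence of Irrelevant Defeats};
\item $P$ and $X$ are not elected, by $(\ast)$, as each has a loss larger than $Q$'s;
\item $B$ is not elected, by \textbf{Win Dominance}, as $P$ dominates $B$ in wins.
\end{itemize}
This contradicts \textbf{Rare Ties}.
\end{proof}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}
\node[circle,draw,minimum width=0.3in] at (0,3) (Q) {$Q$};
\node[circle,draw,minimum width=0.3in] at (4,3) (P) {$P$};
\node[circle,draw,minimum width=0.3in] at (4,0) (B) {$B$};
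\node[circle,draw,minimum width=0.3in] at (0,0) (X) {$X$};
\draw[->,very thick] (Q) -- node[above] {\footnotesize boosted} (P);
\draw[->,very thick] (B) -- node[below] {\footnotesize boosted} (X);
\draw[->,very thick] (P) -- node[pos=.25,fill=white] {\footnotesize reset} (X);
\draw[->] (P) -- (B);
\draw[->] (Q) -- (B);
\draw[->] (X) -- (Q);
\end{tikzpicture}
\end{center}
\caption{The tournament in which nobody can be elected. The three thick arrows are larger than the three thin ones, and $P\to X$ is the largest.}\label{Move}
\end{figure}

\section{Final Five}\label{Five}

With five candidates, $B$ may have two wins, so we make the same change once for each win. The result is Theorem~5.3 of \citealt{Holliday2025b} without the hypothesis of Immunity to Spoilers. The proof does not rely on Theorem~\ref{MainFour}.

\begin{theorem}\label{MainFive}
If a weighted tournament solution for up to five candidates satisfies Proximity to Copeland, Independence of Irrelevant Defeats, Win Monotonicity, Win Dominance, and Rare Ties, then it agrees with MWSL on every uniquely-weighted tournament.
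\end{theorem}

\begin{proof}
By \textbf{Rare Ties}, exactly one candidate is elected in each tournament we consider. Let $B$ be elected in the given one.

\textit{Step 1: it suffices to show that $B$ is a Copeland winner.} A unique Copeland winner is elected by the case $n=0$ of \textbf{Proximity to Copeland}. If there are several, let $A$ be the MWSL winner and $\ell$ the size of its smallest loss. Raising that margin by $\ell$ makes $A$ the unique Copeland winner. Every other Copeland winner has only losses larger than $\ell$, so raising its margins by $\ell$ changes no head-to-head result. By \textbf{Proximity to Copeland}, no Copeland winner other than $A$ is elected.

\textit{Step 2: choosing $P$ and $Q$.} Suppose $B$ is not a Copeland winner. Then there are at least two Copeland winners, so each has a loss. Each has exactly one, since otherwise the $k$ candidates would have more than $2k$ losses in total, whereas $\binom{k}{2}\leq 2k$ for $k\leq 5$. Take two of them, $U\to V$. Then $V$ beats everyone but $U$, including $B$. Also $B$ has a second loss, to some $W\neq V$. Put $(Q,P)=(U,V)$ if $W=U$, and $(Q,P)=(V,W)$ otherwise. In both cases $P$ and $Q$ beat $B$, $Q$ beats $P$, and $Q$ has exactly one loss, say of size $\ell$.

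\textit{Step 3: making $P$ dominate $B$.} For each $X$ beaten by $B$ in turn, boost $B\to X$ and $Q\to P$, and then reset $P\to X$. We claim that $B$ is still elected after each such round. \textbf{Win Monotonicity} covers the boost. After the reset, \textbf{Independence of Irrelevant Defeats} allows only $B$, $P$, or $X$ to be elected. Let $n=\ell+1$. The loss of $Q$ is unchanged, so a single raise by $n$ makes $Q$ the unique Copeland winner. On the other hand, $Q\to P$, $B\to X$, and $P\to X$ are all larger than $n$. So if all margins of $P$ are raised by $n$, then $P$ keeps a loss, while $Q$ wins all but one of its matches. If all margins of $X$ are raised by $n$, then $X$ keeps two losses, while $Q$ wins all but at most two of its matches. Hence \textbf{Proximity to Copeland} excludes both $P$ and $X$, which proves the claim.

When the rounds are over, $m(P,X)>m(B,X)$ for every $X$ beaten by $B$. Thus $B$ is elected although $P$ dominates $B$ in wins, contradicting \textbf{Win Dominance}.
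\end{proof}

Since MWSL satisfies Immunity to Spoilers (\citealt[\S~5]{Holliday2025b}), that axiom follows from the other five on uniquely-weighted tournaments.

\section{Six or more candidates}\label{Six}

The bound of five was used only to see that the Copeland winners have exactly one loss. When they have more, giving extra wins to $P$ could make $P$ the unique Copeland winner, so we must first take other wins away from $P$. The next lemma allows this. In this section, we assume the axioms of Theorem~\ref{MainFive}.

\begin{lemma}\label{Witness}
Let $B$ be elected in a uniquely-weighted tournament with at least four candidates, and let $Z\to A$ with $A,Z\neq B$. Then we can enlarge the arrows other than $Z\to A$ and the losses of $B$ so that $B$ is still elected and stays elected through any sequence of resets, provided that no reset involves $A$ or $B$ and that $A$ is a Copeland winner after each one.
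\end{lemma}

\begin{proof}
Let $\ell=m(Z,A)$. Each arrow to be enlarged either is a win of $B$ or does not involve $B$. Both kinds occur, since $B$ has a win by \textbf{Win Dominance} and at least three arrows do not involve $B$. Boost each of these arrows in turn together with one of the other kind. By \textbf{Win Monotonicity}, $B$ is still elected. Now every loss of a candidate other than $A$ and $B$ is larger than $\ell+1$, and resets preserve this.

Consider a permitted reset $C\to D$, before which $B$ is elected. Afterward, raising $m(A,Z)$ by $\ell+1$ makes $A$ the unique Copeland winner. Raising all margins of $C$, or of $D$, by $\ell+1$ changes no result, and so leaves $A$ a Copeland winner. Hence \textbf{Proximity to Copeland} excludes $C$ and $D$, and $B$ is elected by \textbf{Independence of Irrelevant Defeats} and \textbf{Rare Ties}.
\end{proof}

The rest of the argument uses two standard tools from the theory of tournaments (see \citealt{Moon1968}): transferring a win by reversing a path, and the count behind Landau's \citeyearpar{Landau1953} observation that a candidate with the most wins reaches every other in at most two steps.

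\begin{theorem}\label{MainAll}
Theorem~\ref{MainFive} holds with any positive integer in place of five.
\end{theorem}

\begin{proof}
Let $B$ be elected in $T$, which has $k$ candidates, and let $s$ be the number of wins of a Copeland winner. By the proof of Theorem~\ref{MainFive}, we need only refute the case in which $B$ has fewer than $s$ wins and every candidate has at least two losses. In particular, $k\geq 5$ and $s\leq k-3$.

Call a uniquely-weighted tournament on the same candidates \textit{bad} if $B$ is elected, $B$ beats the same candidates as in $T$, and the greatest number of wins is $s$. Thus $T$ is bad. Every bad tournament has at least two Copeland winners, since a unique one would be elected. Call a candidate other than $B$ \textit{short} if it has fewer than $s$ wins. Every bad tournament has a short candidate. Indeed, $s$ exceeds the average $(k-1)/2$, so $s\geq k/2$, and $k-1$ candidates with $s$ wins each would leave no win for $B$, against \textbf{Win Dominance}. We also have:
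\begin{itemize}
\item[$(\dagger)$] If $C\to D$ in a bad tournament, $C\neq B$, and $D$ is short, then there is a bad tournament with this arrow reversed and all other arrows pointing as before. In it, $C$ is short.
\end{itemize}
To see this, take a Copeland winner $A\neq C$. It is neither $B$ nor $D$, and it loses to some $Z\neq B$. Apply Lemma~\ref{Witness} and reset $D\to C$. Since $D$ now has at most $s$ wins, $A$ is still a Copeland winner, so $B$ is still elected.

Fix $P$ with $P\to B$, and choose a bad tournament in which $P$ beats as many as possible of the candidates that $B$ beats. We claim that $P$ beats them all. Suppose instead that $B\to X\to P$. If $P$ is short, then $(\dagger)$ reverses $X\to P$, contrary to our choice. So $P$ has $s$ wins. Since $P$ loses to $X$, fewer than $s$ of these wins are against $B$ or candidates beaten by $B$. Hence $P\to R\to B$ for some $R$.

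There is a path of at most two arrows from $R$ to a short candidate that avoids $P$ and $B$. This is clear if $R$ is short or beats a short candidate. Otherwise $R$ has $s$ wins and loses to a short candidate $D$, who has at most $s-2$ other wins. So at least two of the candidates beaten by $R$ beat $D$. Neither is $P$, and one of them, $Y$, is not $B$. Take the path $R\to Y\to D$.

Use $(\dagger)$ to reverse the arrows of the path from last to first, then $P\to R$, and finally $X\to P$. Each reversal makes short the candidate that the next one requires. Now $P$ beats one more of the candidates that $B$ beats, again contrary to our choice. This proves the claim.

Finally, take $A\neq P$ with $A\to B$. While $A$ is short, use $(\dagger)$ to reverse a loss of $A$ to someone other than $P$, which exists because $A$ has at least two losses. This makes $A$ a Copeland winner without reversing any arrow at $P$. Apply Lemma~\ref{Witness} to any loss of $A$, and reset $P\to X$ for every $X$ beaten by $B$. These resets involve neither $A$ nor $B$ and reverse no arrow. So $B$ is still elected, although $P$ now dominates $B$ in wins, contradicting \textbf{Win Dominance}.
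\end{proof}

\begin{remark}\label{NoHalf}
Theorems~\ref{MainFive} and~\ref{MainAll} remain true if a tie counts for nothing in Proximity to Copeland (see Footnote~\ref{Ties}). The half win was used only for the case $n=\ell$ in Step~1, which played no part in showing that the elected candidate $B$ is a Copeland winner. Suppose $B$ is not the MWSL winner $A$, whose smallest loss $Z\to A$ has size $\ell$. A single raise by $\ell+1$ makes $A$ the unique Copeland winner. Raising all margins of $B$ by $\ell+1$ gives $B$ no new win and takes a win from at most one rival. So $B$ is excluded unless $A$ and $B$ are the only Copeland winners and $A\to B$. In that case $Z\neq B$, and there are $k\geq 4$ candidates. Apply Lemma~\ref{Witness}, and reset arrows $Z\to C$ with $C\neq A,B$, one at a time, until $Z$ is a third Copeland winner. This must happen, since $Z$ beats $A$ and so can reach $k-2$ wins, while $A$ has at most $k-2$. Then $B$ is still elected, with $\ell$ and the losses of $B$ unchanged, yet the argument just given excludes $B$.
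\end{remark}

\section{Conclusion}\label{Conclusion}

Both of Holliday's characterizations come down to showing that the elected candidate has the most wins, after which a proximity axiom selects the smallest loss. One change of margins, repeated if necessary, shows this for up to five candidates. The argument needs neither a classification of tournaments nor Immunity to Spoilers, and together with path reversal it covers any number of candidates. Like the original theorems, ours concern uniquely-weighted tournaments. We have not addressed which axioms should settle elections with zero or equal margins.

\end{document}
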